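\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\rat}{\dashrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathbb P}
\newcommand{\Ql}{\mathcal Q}
\newcommand{\Hl}{\mathcal H}
\newcommand{\Glo}{\mathcal G_\circ}
\newcommand{\Gls}{\mathcal G_*}
\newcommand{\Jlo}{\mathcal J_\circ}
\newcommand{\Jls}{\mathcal J_*}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Autp}{\Aut_\R(\p^2)}
\newcommand{\Birp}{\Bir_\R(\p^2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
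\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The real plane Cremona group as an amalgam]{A short proof that the real plane Cremona group is an amalgamated product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zimmermann's theorem that the real plane Cremona group is a non-trivial amalgam of two subgroups of uncountable index. Relations are reduced, by B\'ezout's theorem, to triangles of planes and spheres, and each triangle lies in one of the two factors.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, the group of birational self-maps of the plane is generated by the linear maps and $\tau\colon[x:y:z]\mapsto[yz:xz:xy]$ \cite{Cas}, and Cornulier proved that it has no non-trivial splitting as an amalgam \cite[Appendix]{CL13}. Both statements fail for the real group $\Birp$.

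Let $\Jls\subset\Birp$ be the stabiliser of the pencil of lines through $[0:0:1]$, and let $\Jlo$ be the stabiliser of the pencil of conics through the four points $[1:\pm i:0]$, $[0:1:\pm i]$. Both contain the inversion $\sigma\colon[x:y:z]\mapsto[xz:yz:x^2+y^2]$. Put
\[
\Gls=\langle\Autp,\Jls\rangle,\quad \Glo=\langle\Autp,\Jlo\rangle,\quad \Hl=\langle\Autp,\sigma\rangle .
\]
We give a new proof of the following result of Zimmermann \cite[Theorem 1.1]{Z21}.

\begin{theorem}\label{main}
The inclusions of $\Glo$ and $\Gls$ induce an isomorphism
\[
\Glo*_{\Hl}\Gls\xrightarrow{\ \simeq\ }\Birp .
\]
The intersection $\Gls\cap\Glo$ equals $\Hl$ and is strictly contained in each factor, and the index of each factor in $\Birp$ is uncountable.
\end{theorem}

Zimmermann's first proof used her presentation of $\Birp$ from \cite{Z18}. The published proof \cite{Z21} starts from the theorem of Lamy and Zimmermann \cite{LZ20} that the elementary relations generate all relations between Sarkisov links, and it classifies the real elementary relations. Three further arguments follow: a topological one for the intersection, an induction on degrees for $\Hl\neq\Gls$, and the construction of a homomorphism onto $\bigoplus_{(0,1]}\Z/2\Z$ for $\Hl\neq\Glo$.

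The proof below needs no presentation, no theorem on Sarkisov relations and no quotient. We use a graph whose vertices are planes and spheres. An edge between two planes gives an element of $\Gls$, an edge between two spheres an element of $\Glo$, and a mixed edge an element of $\Hl$. No triangle has edges of both of the first two kinds, so every triangle is a relation inside one factor. We give each vertex a height and show that its lower neighbours span a connected graph (Proposition~\ref{prop:connected}). Every loop can then be pushed down across triangles until it disappears, which gives the amalgam and hence the intersection. The same descent shows that $\Hl$ is proper in both factors. The only theorem on $\Birp$ that we quote is the list of generators of Blanc and Mangolte \cite{BM14}, which they derive from the Sarkisov decomposition. As in \cite{Z21}, it provides the surjectivity in Theorem~\ref{main}.

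Simplifying a relation at its largest degree is a classical method, used for the Cremona group in \cite{I85,B12,Z18}. Lemma~\ref{lem:planes} is close to the arguments of \cite{B12} and \cite[\S3.2]{Z21}, and from the latter we take the idea of studying $\Hl$ through Jonqui\`eres maps with a single real base-point. Our height is the Sarkisov degree \cite{Corti}, computed for an ample class on a common resolution in the spirit of \cite{HM13,LZ20}. The formulation by lower neighbours is that of combinatorial Morse theory \cite{BB97}. The gain comes from the choice of the graph. Conic bundles are not vertices, so the relations inside $\Jls$ and $\Jlo$ never have to be described, and planes and spheres obey the same formulas.

\section{A graph associated to a real rational surface}

Surfaces are smooth and projective, and surfaces and maps are defined over $\R$. Points and curves are complex, and base-points may be infinitely near. An \emph{orbit} on a surface is a real point of it or a pair of non-real conjugate points of it. We write $E_r$ for the total exceptional class of a point or an orbit $r$, and we identify divisor classes with their pull-backs.

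\subsection{Stereographic and Jonqui\`eres maps}

Let $S$ be the plane $\p^2$ or the sphere $\Ql=\{w^2=x^2+y^2+z^2\}\subset\p^3$. Let $L$ be its hyperplane class and $\delta=L^2$. We divide the orbits on $S$ into \emph{centres} and \emph{poles}:
\[
\begin{array}{c|c|c|c}
S&\delta&\text{centres}&\text{poles}\\ \hline
\p^2&1&\text{real points}&\text{conjugate pairs}\\
\Ql&2&\text{conjugate pairs}&\text{real points}
\end{array}
\]

The projection $\pi\colon\Ql\rat\p^2$ from $[1:0:0:1]$ and its inverse are
\begin{align*}
\pi&\colon[w:x:y:z]\mapsto[x:y:w-z],\\
\pi^{-1}&\colon[x:y:z]\mapsto[x^2+y^2+z^2:2xz:2yz:x^2+y^2-z^2].
\end{align*}
A \emph{stereographic map} is one of these two, composed with automorphisms on both sides. Each pole $p$ of $S$ is the base locus of a stereographic map $S\rat S_p$, unique up to automorphisms of the target. It is given by $|2L-E_p|$ on $\p^2$ and by $|L-E_p|$ on $\Ql$. The curve $C_p$ that it contracts is the line through $p$ on $\p^2$. On $\Ql$ it is the union of the two conjugate lines through $p$, whose only real point is $p$. If $p'$ is the pole of the inverse map, we identify $S\setminus C_p$ with $S_p\setminus C_{p'}$. This identification exchanges centres and poles.

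A centre $c$ defines the pencil of hyperplane sections through $c$, of class $F_c=L-E_c$. As $\Ql$ contains no real line, in both cases the pencil has no base-point on the blow-up of $c$. A \emph{Jonqui\`eres map with centre $c$} is a birational map $S\rat S$ that sends this pencil onto the pencil of some centre. Its \emph{residual points} are its base-points other than the points of $c$.

\begin{lemma}\label{lem:class}
Let $g$ be a Jonqui\`eres map with centre $c$ and residual points $r_1,\dots,r_k$. Then the class of its linear system is
\[
L'=L+\delta\sum_{i=1}^k\left(\tfrac12F_c-E_{r_i}\right).
\]
In particular $\delta k$ is even, and $c$ lies in the base locus unless $g$ is an automorphism.
\end{lemma}

\begin{proof}
Since $L'\cdot F_c=\delta=L\cdot F_c$, we can write $L'=L+eF_c-\sum a_iE_{r_i}$ with integers $e$ and $a_i>0$. On the blow-up of $c$, the linear system meets each fibre $\delta$ times, so $a_i\leq\delta$. Let $K$ be the canonical class of a resolution. As $K\cdot F_c=-2$, the equalities $K\cdot L'=K\cdot L$ and $(L')^2=L^2$ read $\sum a_i=2e$ and $\sum a_i^2=2e\delta$. Hence $\sum a_i(\delta-a_i)=0$, so all $a_i$ equal $\delta$ and $2e=\delta k$.
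\end{proof}

\begin{lemma}\label{lem:triangle}
Let $p$ be a pole of $S$.
\begin{enumerate}
\item\label{tr:1} If $q$ is a pole outside $C_p$, then $S_p\rat S_q$ is a Jonqui\`eres map with centre $q$.
\item\label{tr:2} If $c$ is a centre outside $C_p$, put $S_{pc}=(S_p)_c$. Then $S\rat S_{pc}$ is a Jonqui\`eres map with centre $c$, whose residual points are the points of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{tr:1}) Note that $p$ lies outside $C_q$. Consider the pencil $|2L-E_p-E_q|$ if $S=\p^2$, and $|L-E_p-E_q|$ if $S=\Ql$. On $S_p$ it is the pencil of the centre $q$, and on $S_q$ it is the pencil of the centre $p$.

(\ref{tr:2}) Apply (\ref{tr:1}) to the poles $p'$ and $c$ of $S_p$. The linear system has class $2L-E_p-E_c$ if $S=\p^2$ and $2L-2E_p-E_c$ if $S=\Ql$, which gives the residual points.
\end{proof}

\begin{remark}\label{rmk:tame}
Blowing up the centres on both sides lifts a Jonqui\`eres map of $\p^2$ to a map of ruled surfaces $\F_1\rat\F_1$. We call the map \emph{tame} if this lift is an isomorphism over a neighbourhood of $\p^1(\R)$. A tame map has no real residual point. Its inverse is tame, and if $g,g'$ are tame with the same centre, then $g'g^{-1}$ is tame.

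The map $\sigma$, and every non-linear composition $\p^2\rat\Ql\rat\p^2$ of two stereographic maps, has the form $S\rat S_{pc}$ with $S=\p^2$. These maps are tame: the lift blows up $p$ and contracts the two fibres through it, which are non-real because $c\notin C_p$.
\end{remark}

We also need the cubic maps of the sphere studied by Koll\'ar and Mangolte \cite{KM09}.

\begin{example}\label{ex:cubic}
Let $c,q$ be centres of $\Ql$ whose four points are not coplanar, with no two of them on a line of $\Ql$. Make them the coordinate points of complex coordinates $t_1,\dots,t_4$ on $\p^3$, where $t_1,t_2$ and $t_3,t_4$ are pairs of conjugate linear forms. The real equation of $\Ql$ becomes $\sum_{i<j}a_{ij}t_it_j=0$, with all $a_{ij}=a_{ji}$ non-zero. Put $b_i=\prod_{j\neq i}a_{ij}$ and $b=\prod_{i<j}a_{ij}$. The involution
\[
t_i\longmapsto 1/(b_it_i),\qquad i=1,\dots,4,
\]
is real. It preserves $\Ql$, because $a_{ij}/(b_ib_j)=a_{kl}/b$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. It also preserves the pencils $[t_1:t_2]$ and $[t_3:t_4]$, so on $\Ql$ it is a Jonqui\`eres map both with centre $c$ and with centre $q$. It is given by the cubics $t_jt_kt_l$, whose common zeros on $\Ql$ are the four points. By Lemma~\ref{lem:class} it has two residual points for the centre $c$, and these are the points of $q$.
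\end{example}

\subsection{Models and their heights}

\begin{definition}
A \emph{model} of a rational surface $Y$ is a birational morphism $Y\to S$, with $S=\p^2$ or $S=\Ql$, up to automorphisms of $S$. We denote it by $S$ and call it a \emph{plane} or a \emph{sphere}. The models are the vertices of a graph $\Gamma(Y)$, in which distinct models $S,T$ are adjacent if the induced map $S\rat T$ is a stereographic or a Jonqui\`eres map. An edge is \emph{tame} if this map is tame. We allow consecutive vertices of a path to be equal.
\end{definition}

Let $h\in\Pic(Y)\otimes\R$ be ample. On a model $S$ we write
\[
h=dL-\sum m_rE_r,
\]
where $r$ runs over the points blown up by $Y\to S$, and we put $m_r=0$ for all other points. Conjugate points have the same \emph{multiplicity} $m_r$, which we also call the multiplicity of their orbit. Since $h$ is positive on all curves of $Y$, the following hold.
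\begin{itemize}
\item The points blown up are those with $m_r>0$. So a birational map from $S$ to $\p^2$ or $\Ql$ defines a model if and only if its base-points have positive multiplicity.
\item (\emph{Proximity}) The multiplicities in the first neighbourhood of a point $s$ add up to at most $m_s$. So if $r$ is infinitely near $s$, then $m_r\leq m_s$, and even $2m_r\leq m_s$ if $s$ is real and $r$ is not.
\item (\emph{B\'ezout}) The multiplicities of distinct points on a curve $C\subset S$, or on its strict transforms, add up to at most $d\,(L\cdot C)$. In particular, all $m_r$ are at most $d$.
\end{itemize}

The \emph{height} of $S$ is $\mu(S)=h\cdot L/(\delta+2)$, that is, $d/3$ for a plane and $d/2$ for a sphere. A model is determined by its class $L$, and $L/(\delta+2)$ has square $1/9$ for planes and $1/8$ for spheres. So distinct models have distinct heights, provided that $h$ avoids countably many hyperplanes. \emph{We always choose $h$ in this way}; such classes are dense in the ample cone. By the Hodge index theorem, the classes $L$ with $L^2>0$ and $h\cdot L$ bounded form a bounded set. Hence only finitely many models lie below any given height.

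\subsection{Lower neighbours}

Fix a model $S$, of height $\mu$. A \emph{lower neighbour} is a model adjacent to $S$ of height less than $\mu$. For a centre $c$, let $N_c$ be the set of lower neighbours $T$ such that $S\rat T$ is a Jonqui\`eres map with centre $c$. Any two elements of $N_c$ are equal or adjacent, since they share a pencil. Put
\[
\nu_c=\tfrac{\delta}{2}(d-m_c).
\]
Then $\mu$ is a weighted mean of $m_c$ and $\nu_c$:
\begin{equation}\label{eq:mean}
\mu=\tfrac13m_c+\tfrac23\nu_c\ \text{ on a plane},\qquad \mu=\tfrac12m_c+\tfrac12\nu_c\ \text{ on a sphere}.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $p$ be a pole and $c$ a centre of $S$.
\begin{enumerate}
\item\label{low:1} $S_p$ is a lower neighbour if and only if $m_p>\mu$.
\item\label{low:2} A model obtained from $S$ by a Jonqui\`eres map with centre $c$ and residual points $r_i$ belongs to $N_c$ if and only if $\sum_i(m_{r_i}-\nu_c)>0$.
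\item\label{low:3} If $m_p>\nu_c$, then $c$ lies outside $C_p$ and $S_{pc}\in N_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{low:1}) The surface $S_p$ is a model exactly when $m_p>0$. Its height is then $(3\mu-m_p)/2$ if $S$ is a plane and $(4\mu-m_p)/3$ if $S$ is a sphere.

(\ref{low:2}) Lemma~\ref{lem:class} and $h\cdot F_c=2\nu_c$ give $h\cdot L'=h\cdot L-\delta\sum(m_{r_i}-\nu_c)$.

(\ref{low:3}) The hypothesis reads $m_c+2m_p>d$ on a plane and $m_c+m_p>d$ on a sphere. By B\'ezout, $c$ lies outside $C_p$ and both $m_c$ and $m_p$ are positive. So $S_{pc}$ is a model, and it lies in $N_c$ by (\ref{low:2}) and Lemma~\ref{lem:triangle}(\ref{tr:2}).
\end{proof}

\begin{lemma}\label{lem:planes}
Let $S$ be a plane, and let $T,T'$ be lower neighbours that are planes. Then $T$ and $T'$ are joined by a path of lower neighbours. If the edges $ST$ and $ST'$ are tame, the path can be chosen to consist of tame edges.
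\end{lemma}

\begin{proof}
Choose a real point $q\in S$ of largest multiplicity among the real points. By proximity, infinitely near real points also have multiplicity at most $m_q$. It suffices to join $T$ to an element of $N_q$. In the tame case we need the path, and the map with centre $q$ from $S$ to its end, to be tame; Remark~\ref{rmk:tame} then connects the two ends obtained from $T$ and $T'$.

Let $T\in N_c$. We may assume $c\neq q$, so that $m_c+m_q\leq d$. The residual points of $S\rat T$ are even in number by Lemma~\ref{lem:class}, so they can be split into pairs of real points and pairs of conjugate points. By Lemma~\ref{lem:lower}(\ref{low:2}), one of these pairs $r,s$ satisfies
\[
m_c+m_r+m_s>d.
\]

\emph{Suppose that $r,s$ are conjugate}, as they always are in the tame case. Then $2m_r>m_q$, so $r$ is not infinitely near a real point. Its image in $S$ therefore belongs to a pole $p$, and $m_p\geq m_r>\nu_c\geq\nu_q$. By Lemma~\ref{lem:lower}(\ref{low:3}), we have $S_{pc}\in N_c$ and $S_{pq}\in N_q$. These two planes are adjacent, by Lemma~\ref{lem:triangle}(\ref{tr:1}) for the poles $c,q$ of $S_p$. So $T,S_{pc},S_{pq}$ is the required path, and the assertions on tameness follow from Remark~\ref{rmk:tame}.

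\emph{Suppose that $r,s$ are real}, with $r\neq q$, say. Let $r'$ be the image of $r$ on the blow-up of $c$ and $q$. It is real, and $m_c+m_q+m_{r'}>d$. By B\'ezout, $r'$ is not on the strict transform of the line through $c$ and $q$. So there is a real quadratic map with base-points $c,q,r'$, and it is a Jonqui\`eres map for both centres $c$ and $q$. It defines a model $T''$, because $m_q\geq m_c>0$ and $m_{r'}\geq m_r>0$. The height of $T''$ is $(2d-m_c-m_q-m_{r'})/3<\mu$. Hence $T''\in N_c\cap N_q$, and $T,T''$ is the required path.
\end{proof}

\begin{proposition}\label{prop:connected}
Any two lower neighbours of a model $S$ are joined by a path of lower neighbours of $S$.
\end{proposition}

\begin{proof}
Let $q$ be an orbit on $S$ of largest multiplicity. A lower neighbour $T$ is of one of two kinds, by Lemma~\ref{lem:lower} and proximity:
\begin{itemize}
\item[(a)] $T=S_p$ for a pole $p$, and $m_q\geq m_p>\mu$;
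\item[(b)] $T\in N_c$ for a centre $c$, and $m_q>\nu_c$.
\end{itemize}
In both cases $m_q>\mu$; in case (b) this follows from \eqref{eq:mean} and $m_q\geq m_c$.

\emph{Suppose that $q$ is a pole.} Then $S_q$ is a lower neighbour, and we join $T$ to it. In case (a), assume $p\neq q$. Then $q$ lies outside $C_p$: on a sphere because $q$ is real, and on a plane because $2m_p+2m_q>4\mu>d$. So $T$ is adjacent to $S_q$ by Lemma~\ref{lem:triangle}(\ref{tr:1}). In case (b), Lemma~\ref{lem:lower}(\ref{low:3}) gives the path $T,S_{qc},S_q$.

\emph{Suppose that $q$ is a centre.} In case (a) we have $\nu_q<\mu<m_p$ by \eqref{eq:mean}, so $T$ is adjacent to $S_{pq}\in N_q$. If $S$ is a plane, Lemma~\ref{lem:planes} now finishes the proof. If $S$ is a sphere, it remains to join $T$ to $N_q$ in case (b) with $c\neq q$. Here $m_c+m_q>d$. By B\'ezout, the four points of $c$ and $q$ are not coplanar, and no line of $S$ meets both $c$ and $q$. Nor does a line of $S$ contain two conjugate points, as it would be real. Also $m_c,m_q>0$, since both are at most $d$. So Example~\ref{ex:cubic} gives a model $T''$. It lies in $N_c$ by Lemma~\ref{lem:lower}(\ref{low:2}), hence also in $N_q$, and $T,T''$ is the required path.
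\end{proof}

\section{The groups $\Gls$, $\Glo$ and $\Hl$}

\subsection{The groups $\Gls$ and $\Glo$}

Given three conjugate pairs in $\p^2$ that are not on a conic, the quintics with double points at these six points define an element of $\Birp$ with no other base-point, called a \emph{standard quintic}. It sends the pencil of conics through two of the pairs onto the pencil of conics through two non-collinear conjugate pairs \cite[Example 3.1]{BM14}.

\begin{theorem}[{\cite[Theorem 1.1]{BM14}}]\label{thm:BM}
The linear maps, $\tau$, $\sigma$ and the standard quintics generate $\Birp$.
\end{theorem}

Two non-collinear conjugate pairs form a projective frame, and the projectivity sending them to $[1:\pm i:0]$, $[0:1:\pm i]$ is real by uniqueness. So the standard quintics lie in $\Glo$. Since $\tau,\sigma\in\Jls$, the groups $\Gls$ and $\Glo$ generate $\Birp$.

Put $\pi_{\Ql}=\pi$ and $\pi_{\p^2}=\id$. To a birational map $g\colon S\rat S'$ with $S,S'\in\{\p^2,\Ql\}$ we associate $\hat g=\pi_{S'}\,g\,\pi_S^{-1}\in\Birp$. This is compatible with composition.

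\begin{lemma}\label{lem:factors}\leavevmode
\begin{enumerate}
\item\label{fac:1} If $g$ is an automorphism or a stereographic map, then $\hat g\in\Hl$.
\item\label{fac:2} If $g$ is a Jonqui\`eres map of $\p^2$, then $\hat g\in\Gls$.
\item\label{fac:3} If $g$ is a Jonqui\`eres map of $\Ql$, then $\hat g\in\Glo$. Every element of $\Jlo$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{fac:1}) It suffices to treat $g\in\Aut_\R(\Ql)$. This is the M\"obius group, which is $2$-transitive on $\Ql(\R)$. It is therefore generated by the stabiliser of $[1:0:0:1]$ and the reflection $z\mapsto-z$. Conjugation by $\pi$ turns the former into linear maps and the latter into $\sigma$.

(\ref{fac:2}) holds because $\Autp$ is transitive on real points.

(\ref{fac:3}) The map $\pi^{-1}$ sends the pencil defining $\Jlo$ onto the pencil of the centre $\pi^{-1}([0:1:\pm i])$. Centres of $\Ql$ correspond to real lines of $\p^3$ missing $\Ql(\R)$, and $\Aut_\R(\Ql)$ is transitive on these by Witt's theorem. So the Jonqui\`eres maps of $\Ql$ are the elements of $\pi^{-1}\Jlo\pi$ composed with automorphisms on both sides, and we conclude by (\ref{fac:1}).
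\end{proof}

\subsection{The group $\Hl$}

We write $m_r(g)$ for the multiplicity at $r$ of the linear system of $g\in\Birp$.

\begin{lemma}\label{lem:H}
If $g\in\Hl$ is not linear, then there are a real point $c$ and a non-real point $r$, possibly infinitely near, such that $m_c(g)+2m_r(g)\geq\deg g$.
\end{lemma}

\begin{proof}
Write $g=g_n\cdots g_1$, where each $g_i$ is linear or equal to $\sigma$. Choose a birational morphism $\varphi\colon Y\to\p^2$ such that all $g_i\cdots g_1\varphi$ are morphisms. They form a path of tame edges in $\Gamma(Y)$, from the plane $S$ given by $\varphi$ to the plane $S'\neq S$ given by $g\varphi$. The hyperplane class $L'$ of $S'$ is nef. So we can choose $h$ such that, on both $S$ and $S'$, the coefficients $d,m_r$ of $h$ differ from those of $L'$ by less than $1/4$.

Among the paths of tame edges from $S$ to $S'$, take one whose highest vertex is as low as possible, and which has no repeated vertex. By Lemma~\ref{lem:planes}, its highest vertex is $S$ or $S'$. That vertex is joined to a lower neighbour by a tame edge. By Lemma~\ref{lem:lower}(\ref{low:2}), the centre $c$ and some residual point $r$, necessarily non-real, satisfy $m_c+2m_r>d$. This is impossible on $S'$, where $m_c+2m_r<3/4<d$. So it holds on $S$, and it gives $m_c(g)+2m_r(g)>\deg g-1$.
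\end{proof}

\begin{corollary}\label{cor:proper}
The group $\Hl$ contains no standard quintic, and it has trivial intersection with the subgroup
\[
U=\big\{[x:y:z]\mapsto[xy:y^2:yz+tx^2]\ \big|\ t\in\R\big\}\simeq(\R,+)
\]
of $\Jls$.
\end{corollary}

\begin{proof}
Let $c$ be real and $r$ non-real. For a standard quintic $g$ we have $m_c(g)+2m_r(g)\leq4<5$. A non-trivial $g\in U$ is quadratic. Its three simple base-points form a chain over $[0:0:1]$, so they are real and $m_c(g)+2m_r(g)\leq1<2$. In both cases $g\notin\Hl$ by Lemma~\ref{lem:H}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\Glo*_{\Hl}\Gls$. The natural homomorphism $G\to\Birp$ is surjective by Theorem~\ref{thm:BM}. We show that it is injective.

Let $g$ be a stereographic or a Jonqui\`eres map; automorphisms count as Jonqui\`eres maps. Using Lemma~\ref{lem:factors}, we define $[g]\in G$ to be $\hat g$, taken in the factor $\Gls$ if $g$ is a self-map of $\p^2$, in the factor $\Glo$ if $g$ is a self-map of $\Ql$, and in $\Hl$ otherwise. Then $[g^{-1}]=[g]^{-1}$. For automorphisms $\alpha,\beta$ we have $[\alpha],[\beta]\in\Hl$, and hence $[\alpha g\beta]=[\alpha][g][\beta]$.

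The group $G$ is generated by $\Autp$, $\Jls$ and $\Jlo$, and $j\in\Jlo$ equals $[\pi][\pi^{-1}j\pi][\pi^{-1}]$. So any element of the kernel has the form
\[
\omega=[g_n]\cdots[g_1],\qquad g_n\cdots g_1=\id_{\p^2},
\]
for a composable sequence of stereographic and Jonqui\`eres maps $g_i$. Choose a birational morphism $\varphi\colon Y\to\p^2$ such that all $g_i\cdots g_1\varphi$ are morphisms. They form a closed path in $\Gamma(Y)$. Fix a morphism $\varphi_S$ representing each model $S$, and define the \emph{value} of a path $S_0,\dots,S_k$ to be
\[
[\varphi_{S_k}\varphi_{S_{k-1}}^{-1}]\cdots[\varphi_{S_1}\varphi_{S_0}^{-1}]\in G.
\]
Each $g_i\cdots g_1\varphi$ differs from the chosen representative by an automorphism, so the value of our closed path is conjugate to $\omega$. It remains to show that every closed path in $\Gamma(Y)$ has value $1$.

This holds for a triangle. Indeed, a triangle cannot contain both two planes and two spheres, so its three terms lie in the same factor of $G$. Their product is trivial in $\Birp$, and hence in that factor.

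Now fix $h$, and suppose that some closed path has non-trivial value. Take one whose highest vertex $S$ is as low as possible. We may delete consecutive repetitions. As the path is not constant, we may also let it start at a vertex other than $S$, which only conjugates its value. Each passage through $S$ then has the form $T,S,T'$, where $T,T'$ are lower neighbours of $S$. Replace it by a path of lower neighbours from $T$ to $T'$, given by Proposition~\ref{prop:connected}. Every edge of that path forms a triangle with $S$, so the value does not change. The resulting closed path lies entirely below $S$, a contradiction. Hence $G\simeq\Birp$.

The remaining assertions follow from the normal form in an amalgam \cite[\S I.1.2]{Serre}. The two factors meet in the amalgamated subgroup, so $\Gls\cap\Glo=\Hl$. Let $\theta$ be a standard quintic and let $u\in U$ be non-trivial. By Corollary~\ref{cor:proper}, we have $\theta\in\Glo\setminus\Hl$ and $u\in\Gls\setminus\Hl$, so $\Hl$ is proper in both factors. Moreover $u\notin\Glo$, and $\theta u\theta^{-1}\notin\Gls$ because it is a reduced word of length three. So the uncountable groups $U$ and $\theta U\theta^{-1}$ inject into the coset spaces $\Birp/\Glo$ and $\Birp/\Gls$, respectively.
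\end{proof}

\end{document}
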